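\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\cM{\mathcal M}
\newcommand\cU{\mathcal U}
\newcommand\cK{\mathcal K}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cB{\mathcal B}
\newcommand\Res{\operatorname{Res}}
\newcommand\Ima{\operatorname{Im}}

\title[Holomorphic anomaly equation for WKB periods]{Holomorphic anomaly equation and direct integration for WKB periods in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Codesido and Mari\~no that the all-orders WKB periods of a one-dimensional quantum system are governed by the holomorphic anomaly equation in the Nekrasov--Shatashvili limit. The proof works in every genus. It applies to Schr\"odinger operators with meromorphic potential on a compact Riemann surface, and to polynomial Hamiltonians of any order with nondegenerate principal part.

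We establish the gap condition at nodal curves and a decay condition at infinity. When the degenerations in codimension one are nodal, we deduce that the free energies are finitely generated and that they are the only solution of the anomaly equation with these boundary conditions. Direct integration therefore computes them to all orders from the classical curves alone.

In genus one, we obtain the predicted expressions in terms of quasimodular forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{WKB periods}
Let $X$ be a compact Riemann surface and let
\begin{equation}\label{eq:schr}
\hbar^2\psi''=(Q+\hbar^2R)\psi
\end{equation}
be a Schr\"odinger equation on $X$. This means that $\varphi=Q\,dx^2$ is a meromorphic quadratic differential and $-2R$ is a meromorphic projective connection. The WKB method attaches a formal power series in $\hbar^2$ to each cycle on the curve $p^2=Q$.

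Codesido and Mari\~no \cite{CM} conjectured that these series satisfy the holomorphic anomaly equation of the refined topological string \cite{BCOV,HK,KW} in the Nekrasov--Shatashvili limit. They proposed to compute them by integrating this equation, and tested the proposal on three oscillators whose curves have genus one. Fischbach, Klemm and Nega \cite{FKN} tested it on a sextic potential whose curve covers an elliptic curve, and left direct integration for general potentials open. We prove the conjecture in all genera, for the following two types of families.

\medskip\noindent\emph{Type I: meromorphic potentials.}
Fix a quadratic differential $\varphi_0$ with at least one zero and only simple zeros, and let $m_a$ be the order of its pole $a$. Fix $R$, holomorphic except for poles of order at most $2$ at the poles of $\varphi_0$. At the double poles of $\varphi_0$ we impose the usual Langer condition $R=-\frac1{4x^2}+O(\frac1x)$, as in \cite{IN}. We let $\varphi$ vary in the affine space
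\[\cM=\varphi_0+H^0\Big(X,K_X^2\big(\textstyle\sum_a\lceil m_a/2\rceil a\big)\Big).\]
Let $\cM^\circ\subset\cM$ be the set of differentials with simple zeros and the same pole orders as $\varphi_0$. For $b\in\cM^\circ$, let $\Sigma_b$ be the smooth double cover $p^2=Q$ and let $V_b$ be the anti-invariant part of $H^1(\Sigma_b,\C)$.

Rational, trigonometric and elliptic potentials are of this type. If $Q$ is a polynomial of degree $d\geq3$ and $R=0$, the coordinates on $\cM$ are the lowest $\lfloor\frac{d-1}2\rfloor$ coefficients of $Q$.

\medskip\noindent\emph{Type II: polynomial Hamiltonians.}
Let $r,d\geq2$ and give $x,p,\hbar$ the weights $\frac r{r+d},\frac d{r+d},1$. Fix a weighted homogeneous polynomial $H_0=p^r+\dots+cx^d$, $c\neq0$, with an isolated critical point. Let $\cU$ be the affine space of polynomials
\[H=H_0+\sum_{i/d+j/r<1}u_{ij}x^ip^j .\]
We give $u_{ij}$ the positive weight which makes $H$ homogeneous. The coefficients of weight $>1$ are the \emph{moduli}, and the others are the \emph{couplings}. Fixing the couplings defines $\cM\subset\cU$, and smoothness of the curve $H=0$ defines $\cM^\circ$ and $\cU^\circ$. Let $\Sigma_b$ be the smooth compactification of this curve and $V_b=H^1(\Sigma_b,\C)$. The equation is $\widehat H\psi=0$, where $\widehat H$ is the Weyl quantization of $H$ with $\hat p=\hbar\partial_x$.

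\medskip
In both cases we assume $g=\dim\cM\geq1$. The space $V_b$ is symplectic of dimension $2g$, and the holomorphic forms span a Lagrangian subspace $T_b\subset V_b$. There is a unique series $Y=p+O(\hbar)$ such that $\psi=\exp(\hbar^{-1}\int Ydx)$ is a formal solution. The \emph{WKB differential} is its even part
\[\lambda=\tfrac12\big(Y(\hbar)+Y(-\hbar)\big)dx=\sum_{n\geq0}\lambda_n\hbar^{2n},\qquad\lambda_0=p\,dx.\]
All series in $\hbar$ in this paper are formal.

\subsection{The quantum free energy}
A \emph{frame} is a local choice of cycles $A_i,B_i$ with real coefficients, avoiding the poles of $\lambda$ and anti-invariant in type I, whose classes form a symplectic basis of $V_b^*$ with $A_i\cdot B_j=\delta_{ij}$. The WKB periods are
\[\nu_i=\frac1{2\pi i}\oint_{A_i}\lambda,\qquad\nu_{D,i}=\oint_{B_i}\lambda .\]
We write $t_i,t_{D,i}$ for their values at $\hbar=0$. The $t_i$ are local coordinates on $\cM^\circ$, and $\partial t_D/\partial t=2\pi i\tau$, where $\tau$ is the period matrix.

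\begin{thm}\label{thm:F}
In every frame there is a series $F(\nu,\hbar)=\sum_{n\geq0}F_n(\nu)\hbar^{2n}$ such that $\nu_{D,i}=\partial F/\partial\nu_i$ for all $i$.
\end{thm}

The \emph{free energies} $F_n$ are defined up to additive constants. We view them as functions on $\cM^\circ$ by evaluating them at $t$.

Theorem \ref{thm:F} is trivial for $g=1$. For $g\geq2$ it is a quantum Riemann bilinear relation, of the kind used by T\"ure and \"Unsal \cite{TU}. For polynomial potentials, arguments for such relations were recently given in \cite{DTU,KaKo}. Gahramanov \cite{Gah} proved one through order $\hbar^8$, and to all orders under a local hypothesis. For potentials with double poles, see also \cite{BK}. In type I we give a direct residue computation. In type II we follow the strategy of \cite{Gah}, after proving the local hypothesis.

\subsection{Holomorphic anomaly equation}
The $F_n$ depend on the frame, and the anomaly equation describes how. Let $\cK\to\cM^\circ$ be the affine bundle whose fiber at $b$ is the set of complex Lagrangian complements $K$ of $T_b$ in $V_b$. A frame gives coordinates $y=\frac1{2\pi i}\oint_A$ and $y_D=\oint_B$ on $V_b$, in which $T_b=\{y_D=F_0''y\}$. Every complement is of the form
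\begin{equation}\label{eq:KS}
K_S=\{\,y=S(y_D-F_0''y)\,\}
\end{equation}
for a unique symmetric matrix $S$, the \emph{propagator}. The complement defined by the vanishing of $A$-periods has $S=0$. The complement $\overline T_b$ has $S=\widehat S:=(4\pi\Ima\tau)^{-1}$.

Let $C_{ijk}=\partial_i\partial_j\partial_kF_0$ and let $C_k$ be the matrix $(C_{ijk})_{ij}$. We define $\partial f/\partial S^{ij}$ as the symmetric matrix with $df=\sum_{i,j}(\partial f/\partial S^{ij})dS^{ij}$ on the fibers of $\cK$, and put
\[D_k=\frac\partial{\partial t_k}+\sum_{i,j}(SC_kS)^{ij}\frac\partial{\partial S^{ij}} .\]

\begin{thm}\label{thm:HAE}
For every $n\geq1$ there is a holomorphic function $\cF_n$ on $\cK$, defined locally up to an additive constant and independent of the frame, such that in every frame $\cF_n(t,0)=F_n(t)$ and
\begin{equation}\label{eq:HAE}
\frac{\partial\cF_n}{\partial S^{ij}}=\frac12\sum_{l=1}^{n-1}D_i\cF_l\,D_j\cF_{n-l}.
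\end{equation}
For $n\geq2$, $\cF_n$ is a polynomial in $S$ of degree at most $2n-3$. The frame-independent functions $\widehat F_n=\cF_n(t,\widehat S)$ satisfy
\begin{equation}\label{eq:dbar}
\frac{\partial\widehat F_n}{\partial\bar t_k}=\frac12\sum_{i,j}(\widehat S\,\overline C_k\widehat S)^{ij}\sum_{l=1}^{n-1}\frac{\partial\widehat F_l}{\partial t_i}\frac{\partial\widehat F_{n-l}}{\partial t_j}.
\end{equation}
\end{thm}

Up to normalization, \eqref{eq:dbar} is the equation conjectured in \cite{CM}. The mechanism leading from Theorem \ref{thm:F} to Theorem \ref{thm:HAE} comes from the physics literature. Huang \cite{Hua} derived the equation for gauge theories and topological strings from assumptions on their quantum periods. Grassi \cite{Gra}, building on \cite{ABK}, derived it from their symplectic covariance, and this route is proposed in \cite{CM}. Section \ref{sec:HAE} carries it out for all $g$.

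\subsection{Conifold gap}
We call a point $b_0\notin\cM^\circ$ of $\cM$ \emph{nodal} in the following cases. In type I, the differential keeps its pole orders and has zeros of order at most $2$. In type II, all singular points of $H=0$ are nodes at which $H_{pp}\neq0$; we use the same word for points of $\cU$.

Let $\delta_1,\dots,\delta_e$ be the vanishing cycles and $t_{\delta_j}=\frac1{2\pi i}\oint_{\delta_j}\lambda_0$. A frame is \emph{adapted} to $b_0$ if the span of the $A_i$ in $H_1(\Sigma_b,\mathbb R)$ contains all the $\delta_j$. Such frames exist because the $\delta_j$ are disjoint. Let $\mathsf B_{2n}$ denote the Bernoulli numbers.

\begin{thm}\label{thm:gap}
In a frame adapted to a nodal point $b_0$, the $t_i$ are local coordinates at $b_0$, and the functions
\begin{equation}\label{eq:gap}
F_1+\frac1{24}\sum_j\log t_{\delta_j},\qquad
F_n-\frac{(1-2^{1-2n})\mathsf B_{2n}}{2n(2n-1)(2n-2)}\sum_j t_{\delta_j}^{2-2n}\quad(n\geq2)
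\end{equation}
are holomorphic at $b_0$.
\end{thm}

This behavior is familiar when only the energy varies \cite{DDP,CM}. It reflects the reduction of two merging turning points to the Weber equation \cite{AKT}. We need a version which is uniform in all parameters and valid for operators of higher order. For polynomial potentials, this version is Hypothesis W of \cite{Gah}.

\subsection{Finite generation and direct integration}
Equation \eqref{eq:HAE} determines $\cF_n$ from the lower orders only up to a function on $\cM^\circ$, the holomorphic ambiguity. To fix it, we need a boundary condition at infinity in addition to the gap. Let $v$ be a general tangent vector of the affine space $\cM$ in type I, and let $v=\partial/\partial u_{00}$ in type II.

\begin{thm}\label{thm:decay}
In type I, assume that there are no simple poles. For all $n\geq1$, all $b\in\cM$ and all constant holomorphic vector fields $\xi$ on $\cM$, we have
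\begin{equation}\label{eq:decay}
\lim_{|s|\to\infty}(\partial_\xi\widehat F_n)(b+sv)=0 .
\end{equation}
\end{thm}

We say that the family is \emph{nodal} if the non-nodal points of $\cM\setminus\cM^\circ$ have codimension at least $2$ in $\cM$ and, in type I, there are no simple poles. The following families are nodal:
\begin{itemize}
\item cubic and quartic potentials with nondegenerate critical points, and all polynomial potentials of degree at least $5$;
\item the Mathieu and Lam\'e equations, and rational potentials without simple poles and with general polar parts;
\item families of type II with general couplings (Lemma \ref{lem:generic}).
\end{itemize}
The discriminant $\Delta\in\C[\cM]$ of a nodal family is the equation of $\cM\setminus\cM^\circ$ which is a unit times $\prod_jt_{\delta_j}$ near each nodal point. For a rational potential it is the discriminant of the numerator, by Proposition \ref{prop:node}.

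\begin{thm}\label{thm:main}
Assume that the family is nodal.
\begin{enumerate}
\item We have $\cF_1=-\frac1{24}\log\Delta$.
\item For $n\geq2$, $\cF_n$ is a single-valued regular function on the algebraic variety $\cK$. It is thus a polynomial in $\Delta^{-1}$, the $g$ coordinates of $\cM$ and $g(g+1)/2$ fiber coordinates.
\item Up to additive constants, $(\cF_n)_{n\geq1}$ is the only sequence satisfying the anomaly equation \eqref{eq:HAE}, the gap condition \eqref{eq:gap} and the decay condition \eqref{eq:decay}.
\end{enumerate}
\end{thm}

In (3), uniqueness holds among all holomorphic functions on $\cK$ defined locally up to constants. The three conditions involve only the classical periods, so these determine the free energy to all orders. For gauge theories, matrix models and local Calabi--Yau threefolds, the sufficiency of the gap conditions was argued by counting parameters in \cite{HKR,HK}.

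We do not prove uniqueness within a single non-nodal family. For polynomial Hamiltonians with special couplings, the free energies are recovered by continuity from general couplings.

\subsection{Quasimodularity in genus one}
Let $E_2$ be the Eisenstein series of weight $2$.

\begin{cor}\label{cor:E2}
Consider a nodal family of curves of genus one, with affine coordinate $u$. Choose a frame of integral cycles and put $\varpi=dt/du$. For $n\geq2$,
\[F_n=\sum_{k=0}^{2n-3}f_{n,k}(u)\Big(\frac{E_2(\tau)}{\varpi^2}\Big)^k,\]
where the $f_{n,k}\in\C[u,\Delta^{-1}]$ do not depend on the frame. Replacing $E_2$ by $E_2-\frac3{\pi\Ima\tau}$ gives $\widehat F_n$.
\end{cor}

\subsection{Outline of the paper}
Section \ref{sec:local} describes the WKB differential near poles, turning points and nodes. Theorems \ref{thm:F} and \ref{thm:gap} are proved in Section \ref{sec:F}, and Theorem \ref{thm:HAE} in Section \ref{sec:HAE}. Section \ref{sec:infty} contains the estimates needed for Theorem \ref{thm:decay}. We combine these results in Section \ref{sec:DI} to obtain Theorem \ref{thm:main} and Corollary \ref{cor:E2}.

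\section{Local structure of the WKB differential}\label{sec:local}

Derivatives with respect to parameters are taken at fixed $x$. The following lemma is proved in Sections \ref{sec:I} and \ref{sec:II}.

\begin{lem}\label{lem:basic}
For $n\geq1$, the form $\lambda_n$ has no residues. The residues of $\lambda_0$ are constant on $\cM^\circ$. The map $\xi\mapsto\partial_\xi\lambda_0$ is an isomorphism from the tangent space of $\cM$ onto $T_b$.
\end{lem}

We denote by $Z(b,\hbar)=\sum Z_n(b)\hbar^{2n}$ the functional $\gamma\mapsto\oint_\gamma\lambda$. We identify nearby spaces $V_b$ by parallel transport. By Lemma \ref{lem:basic}, the $Z_n(b)$ with $n\geq1$ and the differences $Z_0(b')-Z_0(b)$ belong to $V_b$. We normalize the symplectic form on $V_b$ as
\[\langle(y,y_D),(y',y'_D)\rangle=y\cdot y_D'-y_D\cdot y' .\]
For forms without residues, Riemann's bilinear relation reads $\langle\alpha,\alpha'\rangle=\sum\Res(f\alpha')$, where $f$ is a local primitive of $\alpha$.

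\subsection{Meromorphic potentials}\label{sec:I}
Let $q=\sum_kq_k(x)\hbar^k$. The substitution $\psi=P^{-1/2}\exp(\hbar^{-1}\int Pdx)$ turns $\hbar^2\psi''=q\psi$ into
\begin{equation}\label{eq:P}
q=P^2-\frac{\hbar^2}2\Big(\ell''-\frac12\ell'^2\Big),\qquad\ell=\log P.
\end{equation}
This equation has a unique solution $P=\sqrt{q_0}+O(\hbar)$, and $P$ changes sign with the square root. The bracket is the Schwarzian derivative of $\int Pdx$. Hence $Pdx=\tilde P(z)dz$ whenever two potentials are related by
\begin{equation}\label{eq:cov}
q=z'^2\,\tilde q(z)-\frac{\hbar^2}2\{z;x\}.
\end{equation}
In type I we have $\lambda=Pdx$ with $q=Q+\hbar^2R$.

\begin{proof}[Proof of Lemma \ref{lem:basic} in type I]
Multiplication by $\sqrt\varphi$ identifies the anti-invariant holomorphic forms on $\Sigma_b$ with $H^0(X,K_X^2(\sum\lceil m_a/2\rceil a))$. Since $\partial_\xi\lambda_0=\xi/(2\sqrt\varphi)$, the last two claims follow.

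The $\lambda_n$ are anti-invariant, so they have no residues at the ramification points. Let $x=0$ be a pole of order $m\geq2$. We claim that the coefficients of $P/p$ are holomorphic in $x$ and that
\begin{equation}\label{eq:pole}
P/p=1+O\big(x^{\max(1,m-2)}\big).
\end{equation}
Suppose that this holds modulo $\hbar^{2n}$. To that order, $\ell+\frac m2\log x$ is holomorphic, so $R+\frac12\ell''-\frac14\ell'^2=O(x^{-2})$. For $m=2$, the Langer condition improves this to $O(x^{-1})$. Dividing \eqref{eq:P} by $Q$ gives \eqref{eq:pole} modulo $\hbar^{2n+2}$. By \eqref{eq:pole}, the forms $\lambda_n$ with $n\geq1$ are holomorphic on $\Sigma_b$ above $x=0$.
\end{proof}

\subsection{Polynomial Hamiltonians}\label{sec:II}
Near a point where two sheets meet, an operator of type II reduces to a Schr\"odinger operator.

\begin{lem}\label{lem:reduce}
Let $b_0\in\cU$, and suppose that $p_0$ is a root of $H(x_0,\cdot)$ of multiplicity exactly $2$. There is a series $q=\sum q_k(x,b)\hbar^k$, with coefficients holomorphic on a fixed neighborhood of $(x_0,b_0)$, with the following properties. Near $(x_0,p_0)$, the curve $H=0$ is the double cover defined by $\sqrt{q_0}$. On this cover $\lambda=Pdx+d\Theta$, where $P$ solves \eqref{eq:P} and the coefficients of $\Theta$ are single-valued and holomorphic, also in $b$, where $q_0\neq0$.
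\end{lem}

\begin{proof}
The transpose of a Weyl quantized operator is obtained by changing the sign of $\hbar$. It therefore annihilates $\chi=\exp(-\hbar^{-1}\int Y(-\hbar)dx)$. Lagrange's identity reads
\[\chi\,\widehat H\psi-\psi\,\widehat H^t\chi=\hbar\,(\psi\chi W)',\]
where $W=H_p+O(\hbar)$ is a polynomial in $x$, $\hbar$, the $Y(\pm\hbar)$ and their derivatives. The left-hand side vanishes, and hence $\lambda=Ydx+\frac\hbar2d\log W$.

Near $(x_0,b_0)$, write $H=UL$ with $U,L$ monic and coprime in $p$, where $L$ is quadratic and specializes to $(p-p_0)^2$. By coprimality, every polynomial of degree $<r$ is uniquely of the form $U\dot L+\dot UL$ with $\deg\dot L<2$ and $\deg\dot U<r-2$. So the factorization lifts order by order to
\[\widehat H=\widehat U\circ\big((\hbar\partial_x)^2+a_1\hbar\partial_x+a_0\big),\]
where $a_0,a_1$ are series with holomorphic coefficients. Put $q=\frac14a_1^2-a_0+\frac\hbar2a_1'$. By uniqueness of $Y$ we have $Y=P-\frac12a_1-\frac\hbar2(\log P)'$, and so
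\[\lambda=Pdx-\tfrac12a_1dx+\tfrac\hbar2\,d\log(W/P).\]
Finally, $W/P=2U+O(\hbar)$, and $U$ has a holomorphic logarithm near $(x_0,p_0)$.
\end{proof}

\begin{lem}\label{lem:generic}
For general $b\in\cU$, the projection to $x$ has only simple ramification on the affine curve. The non-nodal points of $\cU\setminus\cU^\circ$ have codimension at least $2$ in $\cU$.
\end{lem}

\begin{proof}
The first claim is clear for $r=2$. For $r\geq3$, the equations $H=H_p=H_{pp}=0$ at a given point of $\C^2$ impose three independent conditions on $b$, and the claim follows.

For the second claim, the equations $H=H_x=H_p=0$ can be solved for $u_{00},u_{10},u_{01}$. They define an irreducible subvariety of $\C^2\times\cU$ of dimension $\dim\cU-1$. The function $H_{pp}\cdot\det\operatorname{Hess}H$ does not involve these three coefficients. It is nonzero for $H=H_0$, because the gradient map of $H_0$ is finite. So it cuts out a proper subvariety.
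\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic} in type II]
The polynomial $H_0(1,p)$ has simple nonzero roots. Thus the closure of $H=0$ in the weighted projective plane avoids the singular points of the plane and is smooth at infinity. By adjunction \cite{Kho}, the forms $x^ip^jdx/H_p$ with $\frac{i+1}d+\frac{j+1}r<1$ are a basis of sections of its dualizing sheaf. Up to sign, these are the derivatives of $\lambda_0$ with respect to the moduli. This proves the last two claims.

The Puiseux coefficients of $\lambda_n$ at infinity are polynomials on $\cU$. A residue at infinity has weight $1-2n$, so it vanishes for $n\geq1$. At a simple ramification point there is no residue, by Lemma \ref{lem:reduce} and the anti-invariance of $Pdx$. The residue at any other point of the affine curve is a limit of sums of residues on general nearby curves, and vanishes by Lemma \ref{lem:generic}.
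\end{proof}

\subsection{Periods near a nodal curve}
We call a series in $\hbar$ \emph{regular} at $b_0$ if all its coefficients extend holomorphically to $b_0$. Put $\nu_\delta=\frac1{2\pi i}\oint_\delta\lambda$ and
\[G(\nu)=\nu\log\nu-\nu+\sum_{n\geq1}\frac{(2^{1-2n}-1)\mathsf B_{2n}}{2n(2n-1)}\,\frac{\hbar^{2n}}{\nu^{2n-1}} .\]

\begin{prop}\label{prop:node}
Let $b_0$ be a nodal point of $\cM$, or of $\cU$ in type II. The series $\nu_{\delta_j}$ are regular at $b_0$, and $t_{\delta_j}$ is a unit times the squared difference of the two merging turning points. For every cycle $\gamma$, the series
\[\oint_\gamma\lambda-\sum_j(\delta_j\cdot\gamma)\,G(\nu_{\delta_j})\]
is regular at $b_0$.
\end{prop}

We use one published computation. Let $P^W=\sum P^W_n\hbar^{2n}$ be the solution of \eqref{eq:P} for the Weber potential $z^2/4-E$. Then for $n\geq1$, by \cite{SS,Tak},
\begin{equation}\label{eq:weber}
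\int_{\infty_-}^{\infty_+}P_n^Wdz=\frac{(2^{1-2n}-1)\mathsf B_{2n}}{2n(2n-1)}\,E^{1-2n},
\end{equation}
where $\infty_\pm$ is the point at which $P_0^W\sim\pm z/2$.

\begin{proof}[Proof of Proposition \ref{prop:node}]
Near each node, the nearby curves contain an annulus with core $\delta_j$ which doubly covers a disc in the $x$-plane. Let $\Gamma_j$ be a path in the annulus joining the two points above a fixed boundary point of the disc, with $\delta_j\cdot\Gamma_j=1$. The cycle $\gamma$ is homologous to $\sum_j(\delta_j\cdot\gamma)\Gamma_j$ plus a chain outside the annuli. The integral over this chain is regular.

It remains to treat one annulus and to show that $\int_\Gamma\lambda-G(\nu_\delta)$ is regular. By Lemma \ref{lem:reduce} we may assume $\lambda=Pdx$, where $q_0(\cdot,b_0)$ has a double zero. After a change of coordinate, $q_0(x,b_0)=x^2/4$. Shrinking the disc changes $\int_\Gamma\lambda$ by a regular series. We may therefore work with germs and modulo $\hbar^N$, for an arbitrary $N$.

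\emph{Step 1: normal form.} Let $\mathcal A$ be the Banach algebra of series $\sum c_kx^k$ with $\sum|c_k|\epsilon^k<\infty$. Consider the polynomial map
\[\C\times\mathcal A\times\C\to\mathcal A,\qquad(a,f,E)\mapsto z'^2\Big(\frac{z^2}4-E\Big),\qquad z=a+\int_0^xf .\]
Its differential at $(0,1,0)$ sends $\dot E=1$ to $-1$, sends $\dot a=1$ to $x/2$, and sends $\dot f=x^k$ to $\frac{k+2}{2(k+1)}x^{k+2}$. It is thus an isomorphism. By the inverse function theorem, every holomorphic deformation of $x^2/4$ is uniquely of the form $z'^2(z^2/4-E)$, with $z$ and $E$ holomorphic in the parameters and deforming $x$ and $0$.

Truncate $q$ and treat $\hbar$ as one of the parameters. Apply this first to $q$, and then repeatedly to $q+\frac{\hbar^2}2\{z;x\}$, where $z$ is the previous solution and $\epsilon$ decreases at each step. Deformations which agree modulo $\hbar^k$ have solutions which agree modulo $\hbar^k$. After $N$ steps we obtain holomorphic germs $z(x,b,\hbar)$ and $E(b,\hbar)$ with
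\[q\equiv z'^2\Big(\frac{z^2}4-E\Big)-\frac{\hbar^2}2\{z;x\}\pmod{\hbar^N}.\]

\emph{Step 2: periods.} Let $z_0=z|_{\hbar=0}$. By \eqref{eq:cov} and Taylor's formula,
\[Pdx\equiv P^W(z,E)\,dz=P^W(z_0,E)\,dz_0+d\Big(\sum_{k\geq1}\frac{(z-z_0)^k}{k!}\,\partial_z^{k-1}P^W(z_0,E)\Big).\]
The exact term contributes nothing on $\delta$ and a regular series on $\Gamma$. So we can compute with the Weber equation, and substitute $E=E(b,\hbar)$ at the end.

Choose the sign of the square root so that $\Gamma$ ends on the sheet of $\infty_+$. Then $\delta$ runs clockwise on this sheet. There $P_0^W=z/2-E/z+O(z^{-3})$ and $P_n^W=O(z^{-3})$ for $n\geq1$, so $\nu_\delta=E$. As the turning points are $\pm2\sqrt E$, the first two claims follow.

An elementary integration shows that $\int_\Gamma P_0^Wdz-E\log E$ is holomorphic in $E$ and in the endpoint. For $n\geq1$, the integrals of $P_n^Wdz$ from the endpoints of $\Gamma$ to $\infty_\pm$ are holomorphic as well. We conclude by \eqref{eq:weber}.
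\end{proof}

\section{The free energy and the conifold gap}\label{sec:F}

Since $\nu=t+O(\hbar^2)$, the $\nu_i$ are formal coordinates on $\cM^\circ$. Theorem \ref{thm:F} says that $\sum\nu_{D,i}d\nu_i$ is closed, that is, that
\[\Omega=\sum_id\nu_i\wedge d\nu_{D,i}\]
vanishes. We have $\Omega(\partial_1,\partial_2)=\langle\partial_1\lambda,\partial_2\lambda\rangle$, so $\Omega$ does not depend on the frame.

\subsection{Proof of Theorem \ref{thm:F} in type I}
Let $\partial_1,\partial_2$ be constant vector fields on $\cM$. The series $\partial_i\ell=\partial_i\lambda/\lambda$ have globally defined meromorphic coefficients. By \eqref{eq:pole}, both $\partial_i\lambda$ and $\partial_i\ell$ have poles only above the zeros and the simple poles of $\varphi$.

Let $x=0$ be such a point. Let $f_i$ be the anti-invariant local primitive of $\partial_i\lambda$, and put $\beta_i=f_i/P$. The coefficients of $\beta_i$ are invariant, so they are meromorphic in $x$. Differentiating \eqref{eq:P} gives
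\begin{equation}\label{eq:var}
\partial_iQ=2P\,\partial_iP-\frac{\hbar^2}2P\Big(\frac{(\partial_i\ell)'}P\Big)' .
\end{equation}
Substituting $\partial_iP=(\beta_iP)'$ and using \eqref{eq:P} again, we get
\[\partial_iQ=2Q\beta_i'+Q'\beta_i+\hbar^2\big(2R\beta_i'+R'\beta_i-\tfrac12\beta_i'''\big).\]

At a simple zero, the operator $\beta\mapsto2Q\beta'+Q'\beta$ preserves the order at $x=0$, since it sends $x^k$ to $(2k+1)Q'(0)x^k+\cdots$. By induction on the power of $\hbar$, $\beta_i$ is holomorphic. At a simple pole, the same operator lowers the order by exactly $2$. Moreover $\partial_iQ=O(x^{-1})$, and $2R\beta'+R'\beta=O(x^{-1})$ whenever $\beta=O(x)$. By induction, $\beta_i=O(x)$. In both cases $\beta_1\partial_2Q\,dx$ is holomorphic.

Now multiply \eqref{eq:var} for $i=2$ by $\beta_1dx$. Since $f_1'=P\,\partial_1\ell$, we obtain
\[\beta_1\partial_2Q\,dx=2f_1\,\partial_2\lambda+\frac{\hbar^2}2\,\partial_1\ell\;d(\partial_2\ell)-\frac{\hbar^2}2\,d\big(\beta_1(\partial_2\ell)'\big).\]
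(This is the expression for the symplectic form of a Virasoro coadjoint orbit found in \cite{AS}.) Taking residues and summing over all poles,
\[\Omega(\partial_1,\partial_2)=\sum\Res\big(f_1\,\partial_2\lambda\big)=-\frac{\hbar^2}4\sum\Res\big(\partial_1\ell\;d(\partial_2\ell)\big).\]
The last form is globally defined on $\Sigma_b$, so the sum is zero. \qed

\subsection{Proof of Theorem \ref{thm:F} in type II}
We first record a consequence of Proposition \ref{prop:node} which holds in both types. In a frame adapted to a nodal point $b_0$, write $\delta_j=\sum_in_{ji}A_i$ in $H_1(\Sigma_b,\mathbb R)$. Then $\delta_j\cdot A_i=0$ and $\delta_j\cdot B_i=n_{ji}$. Hence
\begin{equation}\label{eq:adapted}
\nu_i\ \text{ and }\ \nu_{D,i}-\sum_jn_{ji}G(\nu_{\delta_j})\ \text{ are regular},\qquad
\nu_{\delta_j}=\sum_in_{ji}\nu_i+c_j .
\end{equation}
The $c_j$ are combinations of residues of $\lambda_0$, so they depend neither on $\hbar$ nor on the point of $\cM$.

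Let $u,u'$ be two moduli, and let $\Omega_n$ be the coefficient of $\hbar^{2n}$ in $\Omega(\partial_u,\partial_{u'})$. It is a single-valued holomorphic function on $\cU^\circ$. By \eqref{eq:adapted}, the singular part of $\Omega$ at a nodal point is $\sum_jd\nu_{\delta_j}\wedge dG(\nu_{\delta_j})=0$. By Lemma \ref{lem:generic} and Hartogs' theorem, $\Omega_n$ is holomorphic on all of $\cU$.

The WKB periods have weight $1$, so $\Omega_n$ has weight $2-2n-\operatorname{wt}(u)-\operatorname{wt}(u')<0$. All coordinates on $\cU$ have positive weight. Therefore $\Omega_n=0$. \qed

\begin{rmk}
The same proof shows that $\Omega(\xi,\xi')$ is independent of $\hbar$ for any two homogeneous polynomial vector fields of negative weight on $\cU$ which preserve the residues of $\lambda_0$. This gives all orders of the relation checked to finite order in \cite{KaKo} for a third order operator.
\end{rmk}

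\subsection{Proof of Theorem \ref{thm:gap}}
The $t_i$ are holomorphic at $b_0$ by \eqref{eq:adapted}. Let $\xi$ be a tangent vector at $b_0$ with $\partial_\xi t_i=0$ for all $i$. On the normalization $\widetilde\Sigma$ of the nodal curve, $\partial_\xi\lambda_0$ has at most simple poles above the nodes and no other poles. Its residues are $\pm\partial_\xi t_{\delta_j}=0$, so it is holomorphic.

The image of the span of the $A_i$ is a Lagrangian subspace of $H_1(\widetilde\Sigma,\mathbb R)$, or of its anti-invariant part in type I. The periods of $\partial_\xi\lambda_0$ vanish on this subspace, so $\partial_\xi\lambda_0=0$ by Riemann's inequality. Thus $\xi=0$, and the $t_i$ are coordinates at $b_0$.

It follows that a regular series remains regular when it is expanded in the variables $\nu$. Let $\widetilde G$ be a primitive of $G$. By \eqref{eq:adapted}, the gradient of $F-\sum_j\widetilde G(\nu_{\delta_j})$ is regular. The coefficients of $\hbar^{2n}$ in this series are the functions \eqref{eq:gap}. \qed

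\section{Holomorphic anomaly equation}\label{sec:HAE}

This section is devoted to Theorem \ref{thm:HAE}.

\subsection{Construction in a frame}
Put
\[\Phi(t,y)=F(t+y,\hbar)-F_0(t)-F_0'(t)\cdot y-\tfrac12\,y^TF_0''(t)\,y .\]
Since $\nabla_y\Phi=O(y^2)+O(\hbar^2)$, the system
\begin{equation}\label{eq:crit}
y=S\eta,\qquad\eta=\nabla_y\Phi(t,y)
\end{equation}
has a unique solution with $y=O(\hbar^2)$. Its coefficients are holomorphic in $t$ and polynomial in $S$. We define
\[\cF=\sum_{n\geq1}\cF_n\hbar^{2n}=\Phi(t,y)-\tfrac12\,\eta^TS\eta .\]
At $S=0$ we have $y=0$, and so $\cF_n(t,0)=F_n(t)$.

From the definition of $\Phi$ we have $\partial\Phi/\partial t_k=\eta_k-\frac12y^TC_ky$. Together with $dy=dS\,\eta+S\,d\eta$, this gives
\begin{equation}\label{eq:dF}
d\cF=\eta\cdot dt+\tfrac12\,\eta^T\vartheta\,\eta,\qquad\vartheta=dS-S\,dF_0''\,S .
\end{equation}
The form $\vartheta$ vanishes on $D_k$. Hence $D_k\cF=\eta_k$ and $\partial\cF/\partial S^{ij}=\frac12\eta_i\eta_j$, which is \eqref{eq:HAE}.

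Next, $\widehat S=-(F_0''+\overline{F_0''})^{-1}$, so the restriction of $\vartheta$ to $S=\widehat S$ is $\widehat S\,d\overline{F_0''}\,\widehat S$. The $(1,0)$-part of \eqref{eq:dF} then gives $\partial\widehat F/\partial t_k=\eta_k$, and the $(0,1)$-part gives \eqref{eq:dbar}.

The degree bound follows by the induction used in \cite[\S5.4]{BFGW}. The function $\cF_1$ does not depend on $S$, and $D_k$ raises the degree in $S$ by at most one. If $\deg D_k\cF_l\leq2l-2$ for $l<n$, the right-hand side of \eqref{eq:HAE} has degree at most $2n-4$. So $\deg\cF_n\leq2n-3$ and $\deg D_k\cF_n\leq2n-2$.

\subsection{Independence of the frame}
Let $(b,K)\in\cK$ have coordinates $(t,S)$. Let $b^K=b+O(\hbar^2)$ be the formal point at which $\nu=t+y$, and put
\[\zeta=Z(b^K,\hbar)-Z_0(b)\in V_b[[\hbar^2]] .\]
The coordinates of $\zeta$ are $(\nu-t,\nu_D-t_D)=(y,\eta+F_0''y)$. By \eqref{eq:KS}, the system \eqref{eq:crit} says exactly that
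\begin{equation}\label{eq:zeta}
\zeta\in K[[\hbar^2]] .
\end{equation}
This condition characterizes $b^K$ and $\zeta$ without reference to a frame.

In these terms $\cF=F(\nu,\hbar)-F_0(t)-\frac12(\nu-t)\cdot(\nu_D+t_D)$. Therefore
\begin{align}
d\cF&=\tfrac12(\nu_D-t_D)\cdot d(\nu+t)-\tfrac12(\nu-t)\cdot d(\nu_D+t_D)\notag\\
&=\langle dZ_0,\zeta\rangle+\tfrac12\langle d\zeta,\zeta\rangle .\label{eq:inv}
\end{align}
So $d\cF$ is a globally defined form on $\cK$, and Theorem \ref{thm:HAE} is proved. \qed

\medskip
We also have $\eta_k=\langle\partial Z_0/\partial t_k,\zeta\rangle$. Thus
\begin{equation}\label{eq:dhat}
\partial_\xi\widehat F=\langle\partial_\xi Z_0,\zeta\rangle\quad\text{with }K=\overline T_b .
\end{equation}

\begin{rmk}
Let $w$ be a holomorphic function on $\cM$, for instance the energy, and put $\mathcal W=w(b^K)$. Differentiating \eqref{eq:crit} gives $(1-S\,\nabla_y^2\Phi)\,d\nu=dt+\vartheta\eta$. As $\mathcal W$ is a function of $\nu$ and $\hbar$, we get
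\[\frac{\partial\mathcal W}{\partial S^{ij}}=\tfrac12\big(D_i\mathcal W\,D_j\cF+D_j\mathcal W\,D_i\cF\big).\]
For $g=1$, this is the anomaly equation for the inverse quantum mirror map which Gu and Mari\~no \cite{GM} expected to hold for Schr\"odinger operators.
\end{rmk}

\section{Decay at infinity}\label{sec:infty}

\subsection{Proof of Theorem \ref{thm:decay} in type II}
By \eqref{eq:dhat}, the derivative of $\widehat F_n$ with respect to a modulus $u$ is a continuous function on $\cU^\circ$. It is homogeneous of weight $2-2n-\operatorname{wt}(u)<0$. Rescale $b+sv$ by a positive real factor so that $|u_{00}|=1$. As $|s|\to\infty$, the rescaled point approaches the compact subset $\{H_0+e^{i\theta}\}$ of $\cU^\circ$, and \eqref{eq:decay} follows. \qed

\subsection{Estimates in the Hodge norm}
In type I the curve degenerates at infinity, and in general there is no homogeneity. We use instead the Hodge norm $\|\cdot\|$ on $V_b$, that is, the least $L^2$-norm of a closed representative.

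Let $L=K_X^2(\sum\lceil m_a/2\rceil a)$. This bundle has no base point away from the poles: it has nonnegative degree if $X=\PP^1$, and $K_X^2$ has no base point otherwise. So a general $v\in H^0(L)$ has only simple zeros away from the poles. At a pole of order $m$, its pole order $k$ is the largest one occurring in $H^0(L)$. Since $m\geq2$, we have $0\leq k\leq\lceil m/2\rceil<m$.

Fix a metric on $X$ and a norm $|\cdot|_0$ on $H^0(L)$. Let $\rho$ be the minimum of $1$ and the distance to the poles. Put $h=\rho^{-m}+|s|\rho^{-k}$ on a fixed neighborhood of each pole, and $h=|s|$ elsewhere. Define
\[N_s(\xi)^2=\int_X\frac{|\xi|^2}h,\qquad\cB_s=\{\,b+s(v+\xi):|\xi|_0<c\,\}.\]
In what follows $c$ is small and $|s|$ is large. The implied constants are independent of $s$ and of the point of $\cB_s$.

\begin{lem}\label{lem:est}
We have $\cB_s\subset\cM^\circ$, and at every point of $\cB_s$
\[\|\partial_\xi Z_0\|\asymp N_s(\xi),\qquad\|Z_n\|\lesssim\log|s|\quad(n\geq1).\]
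Moreover, $|s|^{-1}|\xi|_0^2\lesssim N_s(\xi)^2\lesssim|s|^{-\theta}|\xi|_0^2$ for some $\theta>0$.
\end{lem}

\begin{proof}
Let $\varphi=Q\,dx^2\in\cB_s$. Away from the poles, $\varphi/s$ is a small perturbation of $v$. Near a pole,
\[x^mQ=a(x)+s\,\tilde a(x)\,x^{m-k}=a(x)\big(1+s\,\tilde x^{m-k}\big),\]
where $a,\tilde a$ are holomorphic and uniformly bounded above and below, and $\tilde x=x(\tilde a/a)^{1/(m-k)}$. It follows that the zeros of $\varphi$ are simple, that their mutual distances are $\gtrsim\rho$, and that
\begin{equation}\label{eq:size}
|\varphi|\asymp h\cdot\min\big(1,\ \rho^{-1}\operatorname{dist}(\cdot,\text{zeros of }\varphi)\big).
\end{equation}
Around each zero $z$ take a disc $U_z$ of radius $\epsilon\rho(z)$. Here $\epsilon$ is fixed so small that the discs $3U_z$ are disjoint and contain no poles.

\emph{The classical term.} Up to a constant factor, $\|\partial_\xi Z_0\|^2=\int_X|\xi|^2/|\varphi|$. By \eqref{eq:size}, this is $\gtrsim N_s(\xi)^2$, and the two integrands are comparable outside the discs. The reciprocal of the distance to $z$ is integrable, so the mean value inequality gives
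\[\int_{U_z}\frac{|\xi|^2}{|\varphi|}\lesssim\frac{\rho(z)^2}{h(z)}\sup_{U_z}|\xi|^2\lesssim\int_{2U_z}\frac{|\xi|^2}h .\]
This proves the first estimate.

Integration over a fixed disc away from the poles gives the lower bound for $N_s$. Near a pole we have $h\geq|s|^\theta\rho^{-m+\theta(m-k)}$ and $|\xi|\lesssim|\xi|_0\rho^{-k}$. Hence
\[|\xi|^2/h\lesssim|s|^{-\theta}|\xi|_0^2\,\rho^{\,m-2k-\theta(m-k)} .\]
As $m-2k\geq-1$, this is integrable for small $\theta$. The upper bound follows.

\emph{The quantum corrections.} Take a point outside the $U_z$, and rescale the coordinate so that a disc of radius $\asymp\rho$ around it becomes the unit disc. The potential becomes $\Lambda^2\widetilde Q+\hbar^2\widetilde R$ with $\Lambda^2=\rho^2h$. Here $\widetilde R$ is bounded, and $\widetilde Q$ is bounded above and below by \eqref{eq:size}. Since $m\geq2$, we have $\Lambda\gtrsim1$. By \eqref{eq:P} and Cauchy's estimates, $\lambda_n$ is $\Lambda^{1-2n}$ times a bounded form. Thus $|\lambda_n|\lesssim\rho^{-1}$ outside the $U_z$, for $n\geq1$.

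Let $f_z$ be the anti-invariant meromorphic primitive of $\lambda_n$ above $2U_z$. The preimage of $2U_z\setminus U_z$ is connected and has diameter $\lesssim\rho(z)$, so $f_z$ is uniformly bounded there. Let $\chi_z$ be a cutoff function, equal to $1$ on $U_z$ and supported in $2U_z$, with $|d\chi_z|\lesssim\rho^{-1}$. Then
\[\alpha=\lambda_n-\sum_zd(\chi_zf_z)\]
is a smooth closed form on $\Sigma_\varphi$ representing $Z_n$, and $|\alpha|\lesssim\rho^{-1}$.

Around each pole, remove a disc of radius $\rho_s\asymp|s|^{-1/(m-k)}$ which is disjoint from the $2U_z$. The integral of $|\alpha|^2$ over the complement is $\lesssim\log|s|$. On a removed disc we have $\alpha=\lambda_n$, and the quadratic differential $\lambda_n^2$ has at most a simple pole by \eqref{eq:pole}. The maximum principle gives $|\lambda_n|^2\lesssim(\rho_s|x|)^{-1}$ there, so the disc contributes $O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:decay} in type I}
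Let $b_s=b+sv$ be the center of $\cB_s$, and choose a frame with $\tau(b_s)=i\cdot\mathrm{Id}$. The holomorphic matrix $(\tau-i)(\tau+i)^{-1}$ has operator norm $<1$ on $\cB_s$ and vanishes at $b_s$. By the Schwarz lemma, its norm is at most $\frac12$ on the concentric ball of half the radius. On this smaller ball, all Hodge norms are therefore uniformly equivalent to the Hodge norm at $b_s$.

If $N_s(\xi)\leq1$, then $|\xi|_0\lesssim|s|^{1/2}$, and so $b_s+\xi$ lies in the smaller ball. By Lemma \ref{lem:est}, the holomorphic maps
\[\xi\mapsto Z_0(b_s+\xi)-Z_0(b_s),\qquad\xi\mapsto Z_n(b_s+\xi)\quad(n\geq1)\]
are $O(\log|s|)$ on the unit ball of $N_s$. By Cauchy's estimates, so is each of their Taylor coefficients at $0$. The linear part of the first map is an isomorphism onto $T_{b_s}$ with bounded inverse.

The complement $K=\overline T_{b_s}$ is orthogonal to $T_{b_s}$. Thus \eqref{eq:zeta} says that the orthogonal projection of $\zeta$ to $T_{b_s}$ vanishes. Solving this equation order by order, we find that each coefficient of $b^K-b_s$ in the norm $N_s$, and each coefficient of $\zeta$ in the Hodge norm, is bounded by a power of $\log|s|$. By \eqref{eq:dhat} and Lemma \ref{lem:est},
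\[|\partial_\xi\widehat F_n(b_s)|\lesssim N_s(\xi)(\log|s|)^M\lesssim|s|^{-\theta/2}(\log|s|)^M\]
for some $M=M(n)$. The right-hand side tends to $0$. \qed

\section{Finite generation and direct integration}\label{sec:DI}

From now on the family is nodal.

\subsection{Proof of uniqueness}
Let $(\cG_n)$ be another sequence satisfying \eqref{eq:HAE}, \eqref{eq:gap} and \eqref{eq:decay}. Suppose that $d\cG_l=d\cF_l$ for $l<n$. By \eqref{eq:HAE}, the difference $\cF_n-\cG_n$ does not depend on $S$. Its differential is therefore a single-valued holomorphic $1$-form $\omega$ on $\cM^\circ$.

Evaluating at $S=0$ in adapted frames, we see from \eqref{eq:gap} that $\omega$ is holomorphic at the nodal points. By Hartogs' theorem, it is holomorphic on $\cM$. Evaluating at $S=\widehat S$, we see from \eqref{eq:decay} that the entire function $s\mapsto\omega(\xi)(b+sv)$ tends to $0$ at infinity, for all $b$ and $\xi$. So $\omega=0$, which proves Theorem \ref{thm:main}(3).

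We apply this argument for $n=1$ to $\cG_1=-\frac1{24}\log\Delta$. It satisfies \eqref{eq:HAE} and \eqref{eq:gap} by definition. In type I, the top degree part of $\Delta$ does not vanish at the general vector $v$. In type II, the irreducible factors of $\Delta$ divide the product of the critical values of $H$, which is monic in $u_{00}$. In both cases $\partial_\xi\Delta$ has smaller degree than $\Delta$ on each line $b+sv$. Hence $\cG_1$ satisfies \eqref{eq:decay}, and Theorem \ref{thm:main}(1) follows.

\subsection{Proof of finite generation}
The spaces $V_b$ form an algebraic vector bundle on $\cM^\circ$, given by de Rham cohomology. The subbundle $T$, the symplectic form and the Gauss--Manin connection are algebraic. So are the sections $\partial_\xi Z_0$ and $Z_n$ for $n\geq1$. At each order in $\hbar$, the solution $\zeta$ of \eqref{eq:zeta} is obtained from these data by finitely many derivatives and by projection to $T$ along $K$. By \eqref{eq:inv}, $d\cF_n$ is a regular closed $1$-form on the smooth affine variety $\cK$.

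The group $H_1(\cK)=H_1(\cM^\circ)$ is generated by small loops around general points of the components of $\Delta=0$. These points are nodal. In an adapted frame, the section $S=0$ is single-valued along such a loop, and for $n\geq2$ so is $F_n$, by Theorem \ref{thm:gap}. Thus $d\cF_n$ has no periods. Algebraic and analytic de Rham cohomology of a smooth affine variety agree \cite{Gro}, so $\cF_n$ is a regular function.

Finally, $\cK$ is a torsor under the trivial vector bundle $\operatorname{Sym}^2T$ on the affine variety $\cM^\circ$. It is therefore isomorphic to $\cM^\circ\times\C^{g(g+1)/2}$. This proves Theorem \ref{thm:main}(2). \qed

\subsection{Genus one}
We prove Corollary \ref{cor:E2}. Write $\partial_u\lambda_0=dz$. Its period lattice is $2\pi i\varpi(\mathbb Z+\tau\mathbb Z)$. Let $\wp$ be the Weierstrass function of this lattice. The class of $\wp\,dz$ is an algebraic section of $V$. The Legendre relation and the classical formula for the quasi-period give
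\[\langle dz,\wp\,dz\rangle=1,\qquad\frac1{2\pi i}\oint_A\wp\,dz=\frac{E_2(\tau)}{12\,\varpi}.\]
By \eqref{eq:KS}, the line spanned by $\wp\,dz+\sigma\,dz$ has propagator $S=E_2/12+\sigma\varpi^2$. Theorems \ref{thm:HAE} and \ref{thm:main} show that $\cF_n\in\C[u,\Delta^{-1},\sigma]$, with degree at most $2n-3$ in $\sigma$. It remains to set $S=0$ and $S=(4\pi\Ima\tau)^{-1}$. \qed

\begin{ex}
For the cubic oscillator $Q=x^2-2x^3-2u$, put $w=54u$. Then $\Delta=w(1-w)$, and $\varpi={}_2F_1(\frac16,\frac56;1;w)$ in the frame adapted to $w=0$. The anomaly equation and the boundary conditions give
\[F_2=-\frac{27}{128}\,\frac{(1-2w)^2}{\Delta^2}\,\frac{E_2}{\varpi^2}-\frac{2133}{640}\,\frac{1-2w}{\Delta^2}.\]
Up to a constant, this expands as $-\frac7{5760}t^{-2}+\frac{43147783}{122880}t+\cdots$, in agreement with the WKB coefficients listed in \cite{CM}.
\end{ex}

\end{document}
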